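\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stm}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A Mixed Hyperbolic - Parabolic Formulation of General Relativity\\ with an Attracting Constraint Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A second-order parabolization of the Arnowitt, Deser, Misner (ADM) equations is presented which needs only the twelve ADM variables. Its nonlinear Cauchy problem is proved to be well-posed for all smooth data on a closed three-manifold, whether or not they satisfy the constraints. The constraint surface is then proved to be a nonlinear attractor near every vacuum spacetime with closed slices and no Killing vector, over any given finite time interval. Violations of all wavelengths decay at an exponential rate that can be made arbitrarily large, the basin of attraction does not shrink as the rate is raised, and the solution approaches an exact vacuum solution at the same rate. In general the equations contain finitely many volume integrals. These can be omitted under an explicit condition, which holds for example on constant mean curvature slices with nonzero extrinsic curvature and no Killing vector of the three-metric. The hypothesis on the spacetime is optimal: when a Killing vector exists, no addition of constraint terms to the ADM equations gives this behavior.
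\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of what is known about strong and dynamical gravitational fields comes from numerical solutions of the equations of general relativity (GR). Most of these are obtained by free evolution, in which the constraints are solved initially and only monitored afterwards. A computer never satisfies the constraints exactly, so the behavior of the evolution equations away from the constraint surface matters. Ideally that surface should attract nearby solutions.

One remedy for constraint growth is to solve elliptic equations during the evolution. This can be done to project the fields back onto the surface \cite{Holst}, or to build nonlocal terms with which the evolution of the constraints can be specified freely \cite{BrownLowe}. A cheaper remedy is constraint damping, which comes in two kinds.

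In the first kind, auxiliary fields are introduced and given friction terms \cite{Brodbeck,Gundlach}. The analysis of \cite{Gundlach} covers small violations of high frequency. Low frequencies have been controlled rigorously on particular backgrounds, notably Kerr--de Sitter \cite{HintzVasy} and, recently, all subextremal Kerr spacetimes \cite{Hintz}, where a large damping parameter yields mode stability of the constraint propagation operator.

In the second kind, the constraints and their derivatives are added to the equations of the physical fields. Detweiler \cite{Detweiler} found terms for which the norm of the constraints can be made to decrease under maximal slicing; see also \cite{YonedaShinkai}. Fiske \cite{Fiske} proposed adding the negative gradient of the squared constraints, an idea applied to the ADM equations in \cite{Tsuchiya}. Calabrese \cite{Calabrese} studied parabolic terms for Maxwell's equations and suggested their use in GR. Parabolic damping of the Hamiltonian constraint is now used in binary simulations \cite{Raithel,Etienne}.

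The starting point of this work is the parabolized ADM (PADM) formulation of Paschalidis \cite{Paschalidis}, tested numerically in \cite{PHK}. It has thirty variables, and all of its constraints obey second-order parabolic equations in any gauge. In \cite{Paschalidis} well-posedness was argued from the frozen-coefficient symbol. The constraint surface was said to be a local attractor because of parabolicity, and this was checked for linear perturbations of flat space of finite wavelength. Parabolicity, however, says nothing about wavelengths comparable to the curvature scale. Section~\ref{example} gives a spacetime on which a PADM constraint grows for every choice of the parameters.

The purpose of this paper is to construct a formulation for which the attractor property is a theorem, and to determine exactly when such a theorem is possible. The slices are taken to be closed, and the gauges are the algebraic ones of \cite{Paschalidis}. There are three results.

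\begin{enumerate}
\item[a)] The new system has twelve variables, is of second order, and has a well-posed nonlinear Cauchy problem on and off the constraint surface (theorem 1).
\item[b)] Near any vacuum spacetime without Killing vectors, and over any finite time interval, all constraint violations decay at an arbitrarily large rate. The basin of attraction is independent of the rate, and the solution approaches an exact solution of the Einstein equations (theorem 2).
\item[c)] If there is a Killing vector, no formulation obtained by adding constraint terms has property b) (theorem 3).
\end{enumerate}

The last assertion in b) is not automatic, since smaller constraints have been observed not to imply a more accurate solution \cite{Siebel}. The absence of Killing vectors is generic in the classes of data studied in \cite{BCS}. To the author's knowledge, no earlier damping scheme has been proved to have property b) on general backgrounds. The results of \cite{HintzVasy,Hintz} are global in time but concern specific stationary black holes, and they neither contain nor follow from those given here.

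Several ingredients are borrowed. The local terms of the new system are close to Detweiler's. They differ mainly by a trace term and by an independent weight in the equation for the extrinsic curvature; without a trace term the example of section~\ref{example} is not damped. The remaining terms are a truncation of Fiske's gradient to finitely many modes, a device familiar from feedback control \cite{Titi}. The energy of section~\ref{wp} is of the type used for second-order hyperbolic formulations in \cite{GundlachMG}. Result c) is an application of linearization instability \cite{BrillDeser,Moncrief,ArmsMarsden}.

Section~\ref{model} explains the mechanism on a model, and section~\ref{adm} recalls the ADM equations. The new system is introduced and analyzed in section~\ref{system}. Section~\ref{stability} treats the stability of curved spacetimes. The parameters are discussed in section~\ref{parameters}, and section~\ref{conclusions} concludes. The appendices contain the nonlinear energy estimates, the existence proof, and a construction needed for theorem 3.

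%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A model problem \label{model}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let two fields $f,\psi$ on a circle be constant in time and subject to the constraint
\begin{equation}
{\cal C}\equiv\partial_x f-\mu\psi-\psi^2=0,
\end{equation}
where $\mu$ is a constant. Replace the trivial evolution by $\partial_tf=\lambda\partial_x{\cal C}$ and $\partial_t\psi=\lambda\nu(\mu+2\psi){\cal C}$, with $\lambda>0$. Then
\begin{equation}
\partial_t{\cal C}=\lambda\partial_x^2{\cal C}-\lambda\nu(\mu+2\psi)^2{\cal C}.
\end{equation}
For $\nu=0$ this equation is parabolic, yet the mean of ${\cal C}$ does not decay. For $\nu>0$ and $\mu\neq0$, every violation near $f=\psi=0$ decays at a rate proportional to $\lambda$.

The case $\mu=0$ cannot be repaired. The data $f=0$, $\psi=\epsilon$ have ${\cal C}=-\epsilon^2$. Added terms of the size of ${\cal C}$ change $\psi$ only by $O(\epsilon^2)$ in a fixed time, so the mean of ${\cal C}$ stays at $-\epsilon^2+O(\epsilon^3)$. This is exactly the case in which the adjoint of the linearized constraint has a kernel, namely the constants. In GR the corresponding kernel consists of the Killing vectors.

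The model lacks one difficulty of GR. There the added terms must also be compatible with gravitational and gauge waves, which are not diffused.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ADM formulation \label{adm}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{3+1 decomposition and notation}

The slices are copies of a closed, connected, orientable three-manifold $\Sigma$. Such a manifold has a smooth global frame, and one is fixed; on a torus it may be the coordinate frame. All components refer to this frame. Its vector fields are written $\partial_i$, and $\partial^I$ is a product of $|I|$ of them. Commuting these derivatives, or integrating them by parts, produces only lower-order terms with fixed smooth coefficients.

The dynamical variables are the three-metric and the extrinsic curvature, $u=(\gamma_{ij},K_{ij})$. The connection $\nabla$, the traces, the pointwise norms and the volume element in integrals are those of $\gamma_{ij}$. In particular $K=\gamma^{ij}K_{ij}$ and $|K|^2=K_{ij}K^{ij}$.

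The shift $\beta^i(t,x)$ is smooth and prescribed. The lapse is a smooth function
\begin{equation}\label{gauge}
\alpha=\alpha(t,x,\det\gamma)>0,\qquad A\equiv\frac{\partial\ln\alpha}{\partial\ln\det\gamma}>0 .
\end{equation}
This includes ``1+log'' slicing, once it is modified where it approaches zero. It also includes the densitized lapse $\alpha=Q(t,x)(\det\gamma)^A$. Any given smooth spacelike foliation is realized by a suitable $Q$.

The Sobolev norm $H^r$ of the components is written $\|\cdot\|_r$. For a pair $w=(g_{ij},p_{ij})$ of symmetric tensors,
\begin{equation}
\|w\|_{[r]}=\|g\|_r+\|p\|_{r-1}.
\end{equation}
An integer $s\geq5$ is fixed throughout. A set of data is called \emph{bounded} if it is bounded in $\|\cdot\|_{[s]}$ and its metrics are uniformly positive. The positive constants $c,C$ may depend on such a set, on the time interval, and on the parameters $\nu,m$ introduced below. They do not depend on the parameter $\lambda$ unless this is stated.

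\subsection{Evolution equations and constraints}

The vacuum ADM equations, abbreviated $\partial_tu=\cF(t,u)$, are
\begin{equation}\label{ADM}
\begin{split}
(\partial_t-\pounds_\beta)\gamma_{ij}&=-2\alpha K_{ij},\\
(\partial_t-\pounds_\beta)K_{ij}&=-\nabla_i\nabla_j\alpha+\alpha(R_{ij}+KK_{ij}-2K_{ik}K^k{}_j).
\end{split}
\end{equation}
The constraints are $\Phi(u)=(\cH,\cM_i)$, where
\begin{equation}
\cH=R+K^2-|K|^2,\qquad \cM_i=\nabla^jK_{ij}-\nabla_iK .
\end{equation}
A \emph{vacuum solution} is a smooth solution of \eqref{ADM} with $\Phi=0$. A general pair consisting of a function and a one-form is written $\xi=(N,X_i)$, with the inner product $\langle\xi,\xi'\rangle=\int(NN'+X^iX'_i)$.

\subsection{Evolution of the constraints and Killing vectors}

Let $D\Phi(u)$ be the linearization of $\Phi$. For all $u$ one has the identity $D\Phi(u)\cF(t,u)=\cA(u)\Phi(u)$ \cite{Frittelli,YonedaShinkai}, where
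\begin{equation}\label{Aop}
\cA(u)\xi=\pounds_\beta\xi+\Big(2\alpha KN-2\alpha\nabla^iX_i-4X^i\nabla_i\alpha,\ \ \alpha KX_i-\tfrac12\alpha\nabla_iN-N\nabla_i\alpha\Big).
\end{equation}

The following theorem of Moncrief \cite{Moncrief} will be used. Let $u$ be the data on a slice of a vacuum solution, with future unit normal $n$. Then $\zeta=(N,X)$ satisfies
\begin{equation}\label{KID}
\langle\zeta,D\Phi(u)w\rangle=0\quad\mbox{for all smooth }w
\end{equation}
if and only if $-2Nn+X$ is the restriction of a Killing vector of the spacetime, and this correspondence is one to one. Weak solutions of \eqref{KID} are smooth by elliptic regularity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parabolization of the ADM formulation \label{system}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a symmetric tensor let $\hat p_{ij}=p_{ij}-\gamma_{ij}\tr p$. This operation is invertible and self-adjoint. Fix a sequence $e^1,e^2,\ldots$ of smooth symmetric tensors whose span is dense in $H^2$, and define
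\begin{equation}
S_{ij}(\xi)=\nabla_{(i}X_{j)}+2NK_{ij},\qquad \ell_a(\xi)=\langle\xi,D\Phi(u)(e^a,0)\rangle .
\end{equation}
The proposed formulation, called the \emph{damped system} below, is
\begin{equation}\label{damped}
\begin{split}
\partial_t\gamma_{ij}&=(ADM)-\lambda\,\cH\gamma_{ij}-\lambda\nu\sum_{a=1}^m\ell_a(\Phi)\,e^a_{ij},\\
\partial_tK_{ij}&=(ADM)+\lambda\nu\Big[\nabla_{(i}\cM_{j)}-\gamma_{ij}\nabla^k\cM_k+2\cH(K_{ij}-K\gamma_{ij})\Big].
\end{split}
\end{equation}
Here $(ADM)$ denotes the corresponding component of $\cF$, and the parameters are $\lambda>0$, $\nu>0$ and an integer $m\geq0$. In short,
\begin{equation}
\partial_tu=\cF(t,u)+\lambda B(u)\Phi(u),\qquad
B(u)\xi=\Big(-N\gamma-\nu\sum_{a\leq m}\ell_a(\xi)e^a,\ \nu\hat S(\xi)\Big).
\end{equation}

For $m=0$ this is a quasi-linear system of second-order partial differential equations, and the added terms are spatially covariant. For $m>0$ it also contains $m$ volume integrals, but no elliptic equation has to be solved. The $e^a$ need not be adapted to the solution. They may be Fourier modes on a torus, or they may each be supported in a ball of an arbitrarily small prescribed radius.

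\subsection{Structure and well-posedness \label{wp}}

Equations \eqref{ADM} with a densitized lapse are only weakly hyperbolic \cite{NOR}, and the added terms do not make them parabolic. What replaces these properties is an energy that the ADM terms conserve up to the constraints, and that the added terms dissipate.

Fix $u$. For a smooth pair $w=(g,p)$ put $\tau=\tr g$, $\pi=\tr p$ and
\begin{equation}
F_i=\nabla^jg_{ij}-\nabla_i\tau,\qquad V_i=\nabla_i\tau+\tfrac32F_i,\qquad
{\sf H}=\nabla^iF_i,\qquad {\sf M}_i=\nabla^jp_{ij}-\nabla_i\pi .
\end{equation}
The principal parts of the linearized constraints, of the linearized ADM equations and of $B$ are, respectively,
\begin{equation}
\begin{split}
{\sf C}w&=({\sf H},{\sf M}_i),\\
Pw&=\beta^k\nabla_kw+\Big(-2\alpha p_{ij},\ \ \alpha\big[-\tfrac12\Delta g_{ij}+\nabla_{(i}F_{j)}+(\tfrac12-A)\nabla_i\nabla_j\tau\big]\Big),\\
B_0\xi&=\Big(-N\gamma_{ij},\ \ \nu\big[\nabla_{(i}X_{j)}-\gamma_{ij}\nabla^kX_k\big]\Big).
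\end{split}
\end{equation}
Let $E=E_u$ be the symmetric bilinear form with
\begin{equation}\label{energy}
E(w,w)=\int\Big[|p|^2+\tfrac14|\nabla g|^2-\tfrac14|\nabla\tau|^2-\tfrac12F\cdot\nabla\tau+\tfrac12A|V|^2+b|F|^2+b'|g|^2\Big].
\end{equation}

\stm{Lemma 1}{For $u$ in a bounded set, the constants $b,b'>0$ can be chosen so that
\begin{align}
&c\|w\|_{[1]}^2\leq E(w,w)\leq C\|w\|_{[1]}^2,\label{E1}\\
&|E(w,Pw)|\leq C\|w\|_{[1]}\big(\|w\|_{[1]}+\|{\sf C}w\|_0\big),\label{E2}\\
&E(w,B_0\xi)=-\int\big[(2b+\tfrac34)\,{\sf H}N+\nu\,{\sf M}^iX_i+b'\tau N\big].\label{E3}
\end{align}
The numbers $b,b'$ and the constants in \eqref{E1} depend on $u$ only through the $C^2$ norm and the lower bound of the metric.}

\pf Two integrations by parts give $\int|F+\nabla\tau|^2=\int|\nabla^jg_{ij}|^2\leq\int(|\nabla g|^2+C|g|^2)$. With $\theta=\frac14\min(1,\inf A)$ it follows that
\[
\tfrac14\int|\nabla g|^2\geq\int\big[\theta|\nabla g|^2+(\tfrac14-\theta)|F+\nabla\tau|^2-C|g|^2\big].
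\]
Insert this in \eqref{energy}. In the resulting pointwise quadratic form in $(\nabla\tau,F)$, the coefficient of $|\nabla\tau|^2$ is $A/2-\theta\geq\theta$. That form is therefore nonnegative for large $b$, and a large $b'$ gives \eqref{E1}.

For \eqref{E2}, write $\simeq$ for equality up to $O(\|w\|_{[1]}^2)$. The shift term contributes a total derivative and lower-order terms, so it can be dropped. Let primes denote quantities built from $Pw$. Up to terms without derivatives of $p$,
\[
\nabla g'=-2\alpha\nabla p,\qquad\nabla\tau'=-2\alpha\nabla\pi,\qquad F'=-2\alpha{\sf M},\qquad V'=-2\alpha(\nabla\pi+\tfrac32{\sf M}).
\]
An integration by parts gives
\[
\int p\cdot p'\simeq\int\alpha\Big[\tfrac12\nabla p\cdot\nabla g-({\sf M}+\nabla\pi)\cdot\big(F+(\tfrac12-A)\nabla\tau\big)\Big].
\]
The other terms of $E(w,Pw)$ add up to
\[
\simeq\int\alpha\Big[-\tfrac12\nabla g\cdot\nabla p+\tfrac12\nabla\tau\cdot\nabla\pi+\tfrac12F\cdot\nabla\pi+\tfrac12\nabla\tau\cdot{\sf M}-AV\cdot(\nabla\pi+\tfrac32{\sf M})-2bF\cdot{\sf M}\Big].
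\]
The terms $\nabla g\cdot\nabla p$ and $\nabla\tau\cdot\nabla\pi$ cancel in the sum. After $F\cdot\nabla\pi$ is integrated by parts, what remains is
\[
E(w,Pw)\simeq\int\alpha\Big[\tfrac12(1+3A)\,\pi{\sf H}-{\sf M}\cdot\big(\tfrac12A\nabla\tau+(1+\tfrac94A+2b)F\big)\Big],
\]
which proves \eqref{E2}.

For \eqref{E3}, let primes refer to $B_0\xi$. Then $\nabla g'=-\gamma\nabla N$, $\nabla\tau'=-3\nabla N$, $F'=2\nabla N$ and $V'=0$. The coefficient of $\nabla\tau\cdot\nabla N$ in $E(w,B_0\xi)$ is $-\frac14+\frac34-\frac12=0$, and that of $F\cdot\nabla N$ is $2b+\frac34$. Integrating this term and $p\cdot p'$ by parts gives \eqref{E3}. \eop

When $\xi={\sf C}w$, the first two terms in \eqref{E3} are negative definite in the constraints and absorb the last term of \eqref{E2}. This is the basis of the following result, which is proved in appendices~\ref{appA} and~\ref{appB}.

\stm{Theorem 1}{Let $\lambda,\nu>0$ and $m\geq0$. For all smooth data $u_0$, whether or not they satisfy the constraints, the damped system has a unique smooth solution on a maximal interval $[0,T_*)$. The time $T_*$ is bounded below on bounded sets of data. If $T_*<\infty$, the solution does not remain in any bounded set. As long as two solutions $u,v$ remain in a bounded set,
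\[
\|u(t)-v(t)\|_{[s-1]}\leq C\|u(0)-v(0)\|_{[s-1]},\qquad \|u(t)\|_{[r]}\leq C_r\big(1+\|u(0)\|_{[r]}\big)\quad(r\geq s).
\]
These bounds may depend on $\lambda$. If $\Phi(u_0)=0$, then $u$ is a vacuum solution.}

By interpolation, the two estimates give continuous dependence on the data in $C^\infty$.

\subsection{Evolution of the constraints with the damped system}

Along a solution of \eqref{damped},
\begin{equation}\label{prop}
\partial_t\Phi=\cA(u)\Phi-\lambda L(u)\Phi,\qquad L(u)=-D\Phi(u)B(u).
\end{equation}
The operator $L$ does not involve the gauge. It is computed from
\begin{equation}\label{variations}
\begin{split}
D\Phi(u)(-N\gamma,0)&=\Big(2\Delta N+(\cH+K^2-|K|^2)N,\ \ N\cM_i-\tfrac12(K_{ij}+K\gamma_{ij})\nabla^jN\Big),\\
D\Phi(u)(0,p)&=\Big(-2K^{ij}\hat p_{ij},\ \ \nabla^j\hat p_{ij}\Big).
\end{split}
\end{equation}
The first line follows from $\delta R=2\Delta N+NR$ and $\delta\Gamma^k_{ij}=-\delta^k_{(i}\nabla_{j)}N+\frac12\gamma_{ij}\nabla^kN$. The second line gives
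\begin{equation}\label{adjoint}
\langle\xi,D\Phi(u)(0,p)\rangle=-\int\hat S(\xi)\cdot p .
\end{equation}
Hence the quadratic form $q_u(\xi)=\langle\xi,L(u)\xi\rangle$ is
\begin{equation}\label{q}
\begin{split}
q_u(\xi)&=q^0_u(\xi)+\nu\int|\hat S(\xi)|^2+\nu\sum_{a\leq m}\ell_a(\xi)^2,\\
q^0_u(\xi)&=\int\Big[2|\nabla N|^2-(\cH+K^2-|K|^2)N^2-NX^i\cM_i+\tfrac12(K_{ij}+K\gamma_{ij})X^i\nabla^jN\Big].
\end{split}
\end{equation}

The principal symbol of $L$ at a covector $k$ has the quadratic form $2|k|^2N^2+\frac\nu2\big(|k|^2|X|^2+3(k\cdot X)^2\big)$. Thus $L$ is strongly elliptic, and \eqref{prop} is second-order parabolic in every gauge, as in the PADM formulation. G\aa rding's inequality reads
\begin{equation}\label{garding}
q_u(\xi)\geq c\|\xi\|_1^2-C\|\xi\|_0^2 .
\end{equation}
Long wavelengths are damped if the last term can be removed.

Suppose that $\Phi(u)=0$ and $S(\xi)=0$. Integrate the last term of $q^0_u$ by parts, and use $\nabla^jK_{ij}=\nabla_iK$ and $\nabla_{(i}X_{j)}=-2NK_{ij}$. The result is
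\begin{equation}\label{reduced}
q_u^0(\xi)=\int\Big[2|\nabla N|^2+2|K|^2N^2-NX^i\nabla_iK\Big].
\end{equation}

\stm{Definition 1}{A slice of a vacuum solution is called locally dampable if the integral \eqref{reduced} is positive for every nonzero $\xi\in H^1$ with $S(\xi)=0$.}

Two classes of slices are locally dampable.
\begin{enumerate}
\item[a)] Slices on which the six equations $S(\xi)=0$ for four unknowns have only the zero solution. These are the slices with no infinitesimal isometric deformation in spacetime.
\item[b)] Slices of constant mean curvature on which $K_{ij}\not\equiv0$ and $\gamma_{ij}$ has no Killing vector. Here \eqref{reduced} is nonnegative and vanishes only for $N=0$, and then $S(\xi)=0$ forces $X=0$.
\end{enumerate}

\stm{Proposition 1}{Let $\bar u(t)$, $0\leq t\leq T$, be a vacuum solution. Assume either that (I) the spacetime has no nonzero Killing vector, or that (II) every slice is locally dampable. Then there are $\nu_0,c_*>0$ and $m_0$, with $m_0=0$ in case (II), such that
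\begin{equation}\label{coercive}
q_{\bar u(t)}(\xi)\geq c_*\|\xi\|_1^2\qquad\mbox{for all }\xi,\ \ t\in[0,T],\ \ \nu\geq\nu_0,\ \ m\geq m_0 .
\end{equation}}

\pf The form $q$ is nondecreasing in $\nu$ and $m$. If the claim fails, there are times $t_j$ and fields $\xi_j$ with $\|\xi_j\|_1=1$ and $q_{\bar u(t_j)}(\xi_j)\leq1/j$, where $\nu=j$, and where $m=j$ in case (I) and $m=0$ in case (II). Pass to a subsequence such that $t_j\to t_*$ and $\xi_j\to\xi$ weakly in $H^1$ and strongly in $L^2$. Inequality \eqref{garding} for $\nu=1$, $m=0$ shows that $\xi\neq0$.

The numbers $q^0(\xi_j)$ are bounded, so \eqref{q} forces $\hat S(\xi_j)\to0$ in $L^2$. Hence $S(\xi)=0$ on the slice $t_*$. In case (I) it also forces $\ell_a(\xi_j)\to0$ for each $a$, so that $\ell_a(\xi)=0$ for all $a$. By \eqref{adjoint} and the density of the span of the $e^a$, the field $\xi$ solves \eqref{KID}. It therefore gives a Killing vector, which is a contradiction.

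In case (II), the term $2\int|\nabla N|^2$ is weakly lower semicontinuous and the other terms of $q^0$ converge. So $q^0(\xi)\leq\liminf q^0(\xi_j)\leq0$, contrary to definition 1. \eop

The next result turns \eqref{coercive} into decay. The point of the integral bounds is that they hold uniformly in $\lambda$.

\stm{Proposition 2}{Fix $\nu,m$ for which \eqref{coercive} holds. There are $\delta,\sigma,C>0$ and $\lambda_0\geq1$ with the following property. Let $\lambda\geq\lambda_0$, and let $u$ be a smooth solution of the damped system on $[0,T']\subset[0,T]$ with $\|u-\bar u\|_{[s]}\leq\delta$. Put $\eta(t)=e^{-\sigma\lambda t}\|\Phi(u(0))\|_{s-2}$. Then $\Phi=\Phi(u)$ satisfies
\begin{equation}\label{decay}
\|\Phi(t)\|_{s-2}\leq C\eta(t),\qquad
\lambda\int_t^{T'}\|\Phi\|_{s-1}^2\,dt'\leq C\eta(t)^2,\qquad
\lambda\int_t^{T'}\|\Phi\|_{s-1}\,dt'\leq C\eta(t).
\end{equation}}

\pf By \eqref{q}, $|q_u(\xi)-q_{\bar u}(\xi)|\leq C\delta\|\xi\|_1^2$. So $q_u(\xi)\geq\frac12c_*\|\xi\|_1^2$ for small $\delta$.

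Let $L_2$ be the second-order part of $L$. Its coefficients are smooth functions of $\gamma_{ij}$. The other coefficients of $L$, those of $\cA$, and the fields $D\Phi(u)(e^a,0)$ are bounded in the algebra $H^{s-2}$. Together with the commutator estimate \eqref{moser} below, this gives
\[
\|\partial^IL\xi-L_2\partial^I\xi\|_0+\|\partial^I\cA\xi\|_0\leq C\|\xi\|_{s-1},\qquad|I|\leq s-2 .
\]
G\aa rding's inequality for $L_2$ and interpolation then yield
\[
\sum_{|I|\leq s-2}\langle\partial^I\xi,\partial^IL\xi\rangle\geq c_1\|\xi\|_{s-1}^2-C_1\|\xi\|_0^2 .
\]
Define
\[
Y=\sum_{|I|\leq s-2}\langle\partial^I\Phi,\partial^I\Phi\rangle+\frac{2C_1}{c_*}\langle\Phi,\Phi\rangle,
\]
which is equivalent to $\|\Phi\|_{s-2}^2$. The inner product depends on time through the metric. Since $\|\Phi\|_{s-2}\leq C\delta$, one has $\|\partial_t\gamma\|_{L^\infty}\leq C(1+\lambda\delta)$. Equation \eqref{prop} therefore gives
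\[
\dot Y\leq-(2c_1\lambda-C-C\lambda\delta)\|\Phi\|_{s-1}^2 .
\]
For small $\delta$ and large $\lambda_0$ there is thus a $\sigma>0$ with
\[
\dot Y+2\sigma\lambda Y+\sigma\lambda\|\Phi\|_{s-1}^2\leq0 .
\]
Multiply by $e^{2\sigma\lambda t}$ and integrate to obtain
\[
e^{2\sigma\lambda t}Y(t)+\sigma\lambda\int_0^te^{2\sigma\lambda t'}\|\Phi\|_{s-1}^2\,dt'\leq Y(0).
\]
The first two bounds follow at once. The third follows from the Cauchy--Schwarz inequality, because $\int_t^\infty e^{-2\sigma\lambda t'}dt'=e^{-2\sigma\lambda t}/(2\sigma\lambda)$. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of curved spacetimes \label{stability}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spacetimes without Killing vectors}

Proposition 2 assumes that the solution stays near $\bar u$. It remains to show that the large added terms do not push it away.

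\stm{Theorem 2}{Let $\bar u(t)$, $0\leq t\leq T$, be a vacuum solution satisfying (I) or (II), and fix $\nu\geq\nu_0$ and $m\geq m_0$ as in proposition 1. There are $\epsilon,\sigma,\lambda_0,C>0$ such that, for every $\lambda\geq\lambda_0$ and all smooth data with $\|u_0-\bar u(0)\|_{[s]}\leq\epsilon$, the solution $u$ of the damped system exists on $[0,T]$ and has the following properties there.
\begin{enumerate}
\item[(i)] $\|u(t)-\bar u(t)\|_{[s]}\leq C\|u_0-\bar u(0)\|_{[s]}$.
\item[(ii)] $\|\Phi(u(t))\|_{s-2}\leq Ce^{-\sigma\lambda t}\|\Phi(u_0)\|_{s-2}$.
\item[(iii)] There is a vacuum solution $v$ on $[0,T]$, in the same gauge \eqref{gauge}, with
\[
\|u(t)-v(t)\|_{[s-1]}\leq Ce^{-\sigma\lambda t}\|\Phi(u_0)\|_{s-2}.
\]
\end{enumerate}
The constants $\epsilon,\sigma,C$ do not depend on $\lambda$.}

\pf The proof uses lemma 2 of appendix~\ref{appA}, which controls an energy $\cE$ equivalent to the squared $[r]$ norm of the difference of two solutions.

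\emph{Parts (i) and (ii).} Apply lemma 2 to $u$ and $\bar u$ with $r=s$. As long as $\|u-\bar u\|_{[s]}\leq\delta$,
\[
\dot\cE\leq C\big(1+\lambda\|\Phi\|_{s-1}\big)\cE+C\lambda\|\Phi\|_{s-1}\cE^{1/2},\qquad\Phi=\Phi(u).
\]
By \eqref{decay}, the time integral of $\lambda\|\Phi\|_{s-1}$ is at most $C\|\Phi(u_0)\|_{s-2}\leq C\|u_0-\bar u(0)\|_{[s]}$. Gronwall's inequality gives (i) with a constant $C$ independent of $\lambda$. If $C\epsilon\leq\delta/2$, the distance from $\bar u$ never reaches $\delta$. By theorem 1 the solution then exists on $[0,T]$, and (ii) follows from \eqref{decay}.

\emph{Part (iii).} The solution $v$ is obtained by correcting $u(T)$ and evolving backwards. Let $\bar B=B(\bar u(T))$. The map $(z,\xi)\mapsto\Phi(z+\bar B\xi)$ is smooth from a neighborhood of $(\bar u(T),0)$ in $(H^s\times H^{s-1})\times H^s$ to $H^{s-2}$. Its derivative in $\xi$ at that point is $-L(\bar u(T))$. This is an isomorphism from $H^s$ to $H^{s-2}$, by \eqref{coercive}, the Lax--Milgram lemma and elliptic regularity. After $\epsilon$ is decreased, the implicit function theorem gives a $\xi$ with
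\[
\Phi(u(T)+\bar B\xi)=0,\qquad\|\xi\|_s\leq C\|\Phi(u(T))\|_{s-2}\leq C\eta(T).
\]
With the numbers $\ell_a(\xi)$ regarded as constants, $\xi$ is a $C^3$ solution of a nonlinear elliptic system with smooth coefficients. Hence it is smooth. Put $v(T)=u(T)+\bar B\xi$.

The form of \eqref{ADM} and \eqref{gauge} is preserved by $t\to T-t$, $K_{ij}\to-K_{ij}$, $\beta\to-\beta$. Theorem 1 therefore gives a vacuum solution $v$ to the past of $T$. Vacuum solutions solve the damped system for every $\lambda$, so lemma 2 applies to $v$ and $\bar u$. With $r=s$ it gives $|\dot\cE|\leq C\cE$. Thus $\|v-\bar u\|_{[s]}\leq C\epsilon$, and for small $\epsilon$ the solution $v$ extends to $t=0$.

Finally apply lemma 2 to $u$ and $v$ with $r=s-1$:
\[
-\dot\cE\leq C\big(1+\lambda\|\Phi\|_{s-1}\big)\cE+C\lambda\|\Phi\|_{s-1}\cE^{1/2}+C\lambda\|\Phi\|_{s-1}^2 .
\]
Let $\Omega$ be the supremum of $\cE^{1/2}$ over $[t,T]$. Integrate backwards from $T$, using Gronwall's inequality and \eqref{decay}. The result is
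\[
\Omega^2\leq C\big[\eta(T)^2+\Omega\,\eta(t)+\eta(t)^2\big].
\]
Hence $\Omega\leq C\eta(t)$, which is (iii). \eop

\subsection{Spacetimes with Killing vectors}

The next theorem is stated for arbitrary curves of data, so that it does not depend on the formulation that produces them.

\stm{Theorem 3}{Let $\bar u(t)$, $0\leq t\leq T$, be a vacuum solution with a nonzero Killing vector. There are a smooth pair $w_0$ and a constant $c_0>0$ such that the data $u_0^\epsilon=\bar u(0)+\epsilon w_0$ satisfy $0<\|\Phi(u_0^\epsilon)\|_{s-2}=O(\epsilon^2)$ as $\epsilon\to0$, and such that the following holds. Let $u^\epsilon(t)$ be any smooth curves with these initial values for which
\begin{equation}\label{hyp}
\sup_t\|u^\epsilon-\bar u\|_{[s]}\to0,\qquad
\int_0^T\Big(\|\Phi(u^\epsilon)\|_0+\|\partial_tu^\epsilon-\cF(t,u^\epsilon)\|_0\Big)dt=O(\epsilon^2).
\end{equation}
Then, for all sufficiently small $\epsilon$,
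\[
\|\Phi(u^\epsilon(t))\|_0\geq c_0\|\Phi(u_0^\epsilon)\|_{s-2}\qquad\mbox{for all }t\in[0,T].
\]}

\pf Let $\zeta(t)\neq0$ be the solution of \eqref{KID} that the Killing vector induces on each slice. In this proof inner products are those of $\bar u(t)$. Appendix~\ref{appC} provides a smooth $w_0$ with
\begin{equation}\label{taub}
D\Phi(\bar u(0))w_0=0,\qquad{\cal T}(w_0)\equiv\tfrac12\big\langle\zeta(0),D^2\Phi(\bar u(0))(w_0,w_0)\big\rangle\neq0 .
\end{equation}
Thus $\Phi(u_0^\epsilon)=O(\epsilon^2)$, and $J(t)=\langle\zeta(t),\Phi(u^\epsilon(t))\rangle$ satisfies $J(0)=\epsilon^2{\cal T}(w_0)+O(\epsilon^3)$.

To any smooth $\xi(t)=(N,X)$ associate the spacetime tensor $T_{ab}=\frac12N(n_an_b+\gamma_{ab})+2n_{(a}X_{b)}$. The 3+1 components of its divergence are, up to factors, those of $\partial_t\xi-\cA(\bar u)\xi$. Contracting $T_{ab}$ with the Killing vector and applying the divergence theorem gives
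\[
\frac{d}{dt}\langle\zeta,\xi\rangle=\langle\zeta,\partial_t\xi-\cA(\bar u)\xi\rangle .
\]
Take $\xi=\Phi(u^\epsilon)$ and put $f=\partial_tu^\epsilon-\cF(t,u^\epsilon)$. Then $\partial_t\xi=\cA(u^\epsilon)\xi+D\Phi(u^\epsilon)f$, and \eqref{KID} gives
\[
\dot J=\big\langle\zeta,[\cA(u^\epsilon)-\cA(\bar u)]\xi\big\rangle+\big\langle\zeta,[D\Phi(u^\epsilon)-D\Phi(\bar u)]f\big\rangle .
\]
Moving the derivatives off $\xi$ and $f$ shows that $|\dot J|\leq C\|u^\epsilon-\bar u\|_{[s]}(\|\xi\|_0+\|f\|_0)$. By \eqref{hyp}, $J(t)=\epsilon^2{\cal T}(w_0)+o(\epsilon^2)$ uniformly in $t$. The claim follows because $|J|\leq C\|\Phi(u^\epsilon)\|_0$, with $C$ depending only on $\zeta$ and $\bar u$. \eop

Consider any modification of the ADM equations, local or not, whose added terms are bounded in $L^2$ by a multiple of $\|\Phi\|_{s-2}$. The multiple may depend on $\lambda$ in any way. If properties (i) and (ii) of theorem 2 hold, then \eqref{hyp} holds for each fixed $\lambda$. Theorem 3 then requires $c_0\leq Ce^{-\sigma\lambda T}$, which is false for large $\lambda$. The same argument covers formulations with auxiliary variables, provided that their additional constraints vanish initially and are included in the norm in (ii). Therefore \emph{uniform damping at arbitrary rates, in the sense of theorem 2, is possible if and only if the spacetime has no Killing vector}.

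\subsection{Comparison of formulations on a collapsing universe \label{example}}

Let $\Sigma$ carry a metric $h_{ij}$ of constant curvature $-1$. Take $\beta^i=0$ and $\alpha=(\det\gamma/\det h)^A$ with constant $A>0$. Consider data
\[
\gamma_{ij}=a^2h_{ij},\qquad K_{ij}=\tfrac13K\gamma_{ij},
\]
with $a$ and $K>0$ constant in space. They have $\cM_i=0$ and $\cH=\frac23K^2-6a^{-2}$. The vacuum solution $K=3/a$ is the contracting Milne universe.

The terms added in the PADM formulation are built from $\partial_k\cH$, from derivatives of $\cM_i$, and from the constraints that define its first-order variables. All of them vanish on these data when the first-order variables equal $\partial_k\gamma_{ij}$. So, for every value of the PADM parameters, \eqref{Aop} gives
\begin{equation}
\partial_t\cH=2\alpha K\cH,\qquad\mbox{that is,}\qquad\cH\propto a^{-6}.
\end{equation}
An arbitrarily small violation grows throughout the collapse.

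For the damped system with $m=0$, equations \eqref{prop} and \eqref{variations} give instead
\begin{equation}\label{milne}
\partial_t\cH=\Big[2\alpha K+\lambda\big(\cH+\tfrac23(1-8\nu)K^2\big)\Big]\cH .
\end{equation}
Small homogeneous violations decay at an arbitrarily large rate once $\nu>1/8$. Detweiler's terms, as listed in \cite{YonedaShinkai}, are trace-free in the equation for $K_{ij}$ and vanish there on these data. They give \eqref{milne} with $\nu=0$ and a positive coefficient in place of $\lambda$, and so they accelerate the growth.

The Milne slices have constant mean curvature and nonzero $K_{ij}$, and by Bochner's theorem $h_{ij}$ has no Killing vector. They are therefore locally dampable. Theorem 2 applies with $m=0$ and large $\nu$, and it covers all small inhomogeneous violations as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the choice of parameters \label{parameters}}
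%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Well-posedness requires only $\lambda,\nu>0$. The parameters $\nu$ and $m$ serve to make $q$ positive, and $\lambda$ then sets the rate of decay. The thresholds $\nu_0,m_0$ come from a compactness argument and are not explicit. They need not be known exactly, because any larger values also work, although the constants of theorem 2 depend on the values chosen.

Inequality \eqref{coercive} survives small perturbations of $\bar u$. The purely local system $m=0$ therefore also works on foliations close to those in class b) above, whose mean curvature need not be constant. Whether a purely local second-order system in the ADM variables can cover every spacetime without Killing vectors is not settled here. The untruncated gradient of \cite{Fiske} would put a multiple of $\cH R_{ij}$ in the equation for the metric. This is a Ricci flow term of indefinite sign, which the estimates of appendix~\ref{appA} do not control. That is the reason for keeping only $m$ modes.

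As with the PADM formulation, an explicit scheme can be expected to need a time step of order $(\Delta x)^2/[\lambda\max(1,\nu)]$ or smaller. No discretization has been analyzed or tested in this work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions \label{conclusions}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A formulation of GR in the twelve ADM variables has been given whose constraints evolve parabolically in any gauge. In algebraic slicings with a prescribed shift, its nonlinear Cauchy problem is well-posed.

Near every vacuum spacetime with closed slices and no Killing vector, the constraint surface of this formulation is an attractor. Violations of all wavelengths decay at any desired rate, from a neighborhood that does not depend on the rate, and the solution approaches an exact one. Killing vectors prevent such behavior for every formulation obtained by adding constraint terms. Flat tori, on which damping schemes are often tested, belong to this exceptional class.

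The theorems concern vacuum, closed slices and finite time intervals, and their constants depend on the background and on the interval. Asymptotically flat slices, excision boundaries and dynamical shift conditions remain to be treated.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear energy estimates \label{appA}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The standard Moser estimates for products and compositions are used \cite{Taylor}, together with
\begin{equation}\label{moser}
\|\partial^I(af)-a\,\partial^If\|_0\leq C\big(\|\partial a\|_{L^\infty}\|f\|_{k-1}+\|a\|_k\|f\|_{L^\infty}\big),\qquad|I|\leq k,
\end{equation}
and the embedding $H^{k+2}\subset C^k$.

The equations have the following structure.
\begin{itemize}
\item The first component of $\cF$ is $\beta^k\partial_k\gamma_{ij}-2\alpha K_{ij}$ plus a smooth function of $(t,x,\gamma)$.
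\item The second component of $\cF$, and $\Phi$, are linear in $(\partial^2\gamma,\partial K)$ with coefficients depending on $(t,x,\gamma)$, plus smooth functions of $(t,x,\gamma,\partial\gamma,K)$. Their top-order parts are those of $P$ and ${\sf C}$.
\item $B\xi-B_0\xi$ consists of $2\nu N\hat K_{ij}$ and of smooth tensors multiplied by the numbers $\ell_a(\xi)=O(\|\xi\|_0)$.
\end{itemize}
The last fact and \eqref{moser} give, for $u$ in a bounded set, $r\geq4$ and $|I|\leq r-1$,
\begin{equation}\label{Bcomm}
\|\partial^IB(u)\xi-B_0\partial^I\xi\|_{[1]}\leq C\big(\|\xi\|_{r-1}+\|u\|_{[r]}\|\xi\|_{C^1}\big).
\end{equation}
Define the dissipation
\begin{equation}
{\cal D}_r(\xi)=\sum_{|I|\leq r-1}\int\big[(2b+\tfrac34)(\partial^IN)^2+\nu|\partial^IX|^2\big],
\end{equation}
which is equivalent to $\|\xi\|_{r-1}^2$.

\stm{Lemma 2}{Let $u,v$ be smooth solutions of the damped system lying in a bounded set. Let $r=s-1$, or let $r=s$ and assume in addition a bound on $\|v\|_{[s+1]}$. Put $w=u-v$, $\xi=\Phi(u)-\Phi(v)$ and $\cE=\sum_{|I|\leq r-1}E_u(\partial^Iw,\partial^Iw)$. Then $\cE$ is equivalent to $\|w\|_{[r]}^2$, and
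\[
\big|\dot\cE+2\lambda{\cal D}_r(\xi)\big|\leq C\big(1+\lambda\|\Phi(u)\|_3+\lambda\|\Phi(v)\|_r\big)\cE+C(1+\lambda)\|\xi\|_{r-1}\cE^{1/2}.
\]}

\pf The equivalence follows from \eqref{E1}. The difference satisfies
\[
\partial_tw=\cF(t,u)-\cF(t,v)+\lambda B(u)\xi+\lambda[B(u)-B(v)]\Phi(v).
\]
In $\cF(t,u)-\cF(t,v)$ and in $\xi$, write each top-order difference as
\[
a(u)\partial^ku-a(v)\partial^kv=a(u)\partial^kw+[a(u)-a(v)]\partial^kv .
\]
The last term is controlled by the bound on $\|v\|_{[r+1]}$, which is available in both cases. Since $r\geq4$, estimate \eqref{moser} gives, for $|I|\leq r-1$,
\[
\big\|\partial^I[\cF(t,u)-\cF(t,v)]-P\partial^Iw\big\|_{[1]}+\big\|\partial^I\xi-{\sf C}\partial^Iw\big\|_0\leq C\|w\|_{[r]} .
\]
The product estimate gives $\|[B(u)-B(v)]\Phi(v)\|_{[r]}\leq C\|w\|_{[r]}\|\Phi(v)\|_r$, and the right side of \eqref{Bcomm} is at most $C\|\xi\|_{r-1}$. Hence
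\[
\partial_t\partial^Iw=P\partial^Iw+\lambda B_0\partial^I\xi+f_I,\qquad
\|f_I\|_{[1]}\leq C\big(1+\lambda\|\Phi(v)\|_r\big)\|w\|_{[r]}+C\lambda\|\xi\|_{r-1}.
\]
Pair this equation with $\partial^Iw$ in $E_u$ and sum over $I$. By \eqref{E2}, the $P$ terms are $O(\cE+\|\xi\|_{r-1}\cE^{1/2})$. By \eqref{E3}, the $B_0$ terms equal $-\lambda{\cal D}_r(\xi)+O(\lambda\|\xi\|_{r-1}\cE^{1/2})$. The time dependence of $E_u$ contributes $O\big((1+\|\partial_t\gamma\|_{C^1})\cE\big)$, and $\|\partial_t\gamma\|_{C^1}\leq C(1+\lambda\|\Phi(u)\|_3)$. Adding these terms proves the lemma. \eop

\stm{Lemma 3}{Let ${\cal G}(z)=\cF(t,z)+\lambda B(z)\Phi(z)$. For smooth $z$ in a bounded set and every $r\geq s$,
\[
\sum_{|I|\leq r-1}E_z\big(\partial^Iz,\partial^I{\cal G}(z)\big)\leq-c\|\Phi(z)\|_{r-1}^2+C\big(1+\|z\|_{[r]}^2\big),
\]
\[
\|{\cal G}(z)\|_{[r-1]}\leq C\big(1+\|z\|_{[r]}+\|\Phi(z)\|_{r-1}\big),
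\]
where $c,C$ may depend on $r$ and $\lambda$.}

\pf On a bounded set the norms of $z$ in $C^2\times C^1$ and of $\Phi(z)$ in $C^1$ are bounded. The Moser estimates then give the second inequality, and also
\[
\|\partial^I\cF(t,z)-P\partial^Iz\|_{[1]}+\|\partial^I\Phi(z)-{\sf C}\partial^Iz\|_0\leq C\big(1+\|z\|_{[r]}\big).
\]
By this, \eqref{Bcomm}, \eqref{E2} and \eqref{E3}, the sum in the first inequality is at most
\[
-\lambda{\cal D}_r(\Phi(z))+C\big(1+\|z\|_{[r]}\big)\big(1+\|z\|_{[r]}+\|\Phi(z)\|_{r-1}\big).
\]
Young's inequality finishes the proof. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of theorem 1 \label{appB}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Constants in this appendix may depend on $\lambda$. The construction follows the standard mollifier method \cite{Taylor}.

Let $J_\epsilon$ be the scalar heat operator at time $\epsilon$ of the metric for which the fixed frame is orthonormal, acting on components. It is smoothing and self-adjoint for that metric's measure. It preserves lower bounds on $\gamma_{ij}$, because it is an average. The operators $J_\epsilon$ form a bounded family of pseudodifferential operators of order zero. Consequently, uniformly in $\epsilon$, the commutator $[J_\epsilon,\partial^I]$ has order $|I|-1$, and $\|[J_\epsilon,a]f\|_1\leq C\|a\|_{C^2}\|f\|_0$ \cite{Taylor}.

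The regularized problem
\begin{equation}
\partial_tu=J_\epsilon{\cal G}(z),\qquad z=J_\epsilon u,\qquad u(0)=u_0,
\end{equation}
is an ordinary differential equation in $H^s\times H^{s-1}$, and its local solution is smooth. For $r\geq s$ let $\cE_r=\sum_{|I|\leq r-1}E_z(\partial^Iu,\partial^Iu)$.

Each term of $E_z(\partial^Iu,\partial^IJ_\epsilon{\cal G})$ has the form $\int a\,\partial^{I'}u\,\partial^{I''}J_\epsilon{\cal G}$, with $a$ bounded in $C^2$. Here $|I'|,|I''|\leq r$ for the metric components, and $|I'|,|I''|\leq r-1$ for the others. Move $J_\epsilon$ onto $u$. Every commutator gains one derivative, so by the duality of $H^1$ and $H^{-1}$,
\[
\big|E_z(\partial^Iu,\partial^IJ_\epsilon{\cal G})-E_z(\partial^Iz,\partial^I{\cal G})\big|\leq C\|u\|_{[r]}\|{\cal G}(z)\|_{[r-1]} .
\]
On a bounded set $\partial_tz$ is bounded in $\|\cdot\|_{[s-2]}$, so the time derivative of its metric component is bounded in $C^1$. Lemma 3 and Young's inequality now give
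\begin{equation}\label{apriori}
\dot\cE_r+c\|\Phi(z)\|_{r-1}^2\leq C(1+\cE_r),
\end{equation}
uniformly in $\epsilon$, as long as $u$ stays in a bounded set.

\emph{Existence.} On a bounded set, interpolation between $H^{s-2}$ and $H^s$ shows that the metric changes by $O(t^{1/2})$ in $C^2$. For a short time the constants in \eqref{E1} can therefore be fixed in terms of the data. Inequality \eqref{apriori} with $r=s$ then keeps $u$ in a bounded set for a time that depends only on the bounds on the data, and not on $\epsilon$. On this interval \eqref{apriori} bounds every $\cE_r$, and the equation bounds the time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\epsilon\to0$ to a smooth solution of the damped system. The uniform lower bound on the existence time gives the continuation criterion.

\emph{Estimates and uniqueness.} Inequality \eqref{apriori} holds for any smooth solution, with $J_\epsilon$ replaced by the identity. It gives the stated bound on $\|u(t)\|_{[r]}$. It also bounds $\int\|\Phi\|_{s-1}^2dt$ for solutions in a bounded set. Apply lemma 2 with $r=s-1$, and absorb the term containing $\|\xi\|_{r-1}$ into ${\cal D}_r(\xi)$. This leaves $\dot\cE\leq C(1+\|\Phi(v)\|_{s-1})\cE$. Gronwall's inequality gives the Lipschitz estimate and uniqueness.

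\emph{Preservation of the constraints.} Equations \eqref{prop} and \eqref{garding} give $\frac{d}{dt}\langle\Phi,\Phi\rangle\leq C\langle\Phi,\Phi\rangle$. If $\Phi$ vanishes initially, it vanishes for all time, and so do the added terms. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearized data with a nonzero second-order charge \label{appC}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The existence of a pair $w_0$ satisfying \eqref{taub} is the known fact that Killing vectors cause linearization instability \cite{ArmsMarsden}. A proof by high-frequency waves is included for completeness. All operators are taken at $\bar u(0)$, and $\zeta(0)=(N,X)$.

After one integration by parts, ${\cal T}$ is a bounded quadratic form on $H^1\times L^2$. The operator $D\Phi$ is bounded from $H^1\times L^2$ to $H^{-1}$. Take a small ball, a function $\phi$ with $\nabla\phi\neq0$ on it, and a smooth symmetric tensor $e\not\equiv0$ supported in it with $\tr e=0$ and $e_{ij}\nabla^j\phi=0$.

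If $N\not\equiv0$, choose the ball so that $N$ has no zero in it, and put $w_\omega=(0,\,e\cos\omega\phi)$. Then, as $\omega\to\infty$,
\[
{\cal T}(w_\omega)=-\int N|e|^2\cos^2\omega\phi\ \to\ -\tfrac12\int N|e|^2\neq0 .
\]

If $N\equiv0$, choose the ball and $\phi$ so that $X\cdot\nabla\phi>0$ there, and put $w_\omega=(g,p)=(\omega^{-1}e\sin\omega\phi,\,e\cos\omega\phi)$. Up to $O(\omega^{-1})$, the quadratic part of $\cM_i$ is $g^{jk}\nabla_ip_{jk}+\frac12p^{jk}\nabla_ig_{jk}$. Hence
\[
{\cal T}(w_\omega)\ \to\ -\tfrac14\int|e|^2\,X\cdot\nabla\phi\neq0 .
\]

In both cases the terms of order $\omega$ in $D\Phi\,w_\omega$ vanish, because $e$ is trace-free and transverse. So $D\Phi\,w_\omega$ is bounded in $L^2$. Since $w_\omega\to0$ weakly in $H^1\times L^2$, it follows that $D\Phi\,w_\omega\to0$ in $H^{-1}$.

It remains to remove this error. Take $\nu=1$ and $m=0$. The operator $L=-D\Phi\,B$ is elliptic, hence Fredholm from $H^1$ to $H^{-1}$. The range of $D\Phi$ contains that of $L$, so it is closed. Since smooth pairs are dense, it equals $L(H^1)+D\Phi({\cal V})$ for some finite-dimensional space ${\cal V}$ of smooth pairs. By the open mapping theorem there are $\xi_\omega\in H^1$ and $v_\omega\in{\cal V}$ such that $w'_\omega=B\xi_\omega+v_\omega$ satisfies
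\[
D\Phi\,w'_\omega=D\Phi\,w_\omega,\qquad\|w'_\omega\|_{[1]}\to0 .
\]
Elliptic regularity shows that $\xi_\omega$ is smooth. For large $\omega$, the pair $w_0=w_\omega-w'_\omega$ satisfies \eqref{taub}. \eop

\end{document}
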